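\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A counting proof of the rainbow circuit theorem for binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi and Schwarcz proved that every coloring of a rank $r$ binary matroid with exactly $r$ colors has a rainbow circuit or a monochromatic cut. Their argument rests on a structure theorem of Lucas about weak maps. We give a short proof that needs only the basic properties of contraction and duality. Its one non-routine step is the observation that $r$ disjoint pairs of vectors have $2r$ members but at most $r$ sums.
\end{abstract}

\section{Introduction}

When the elements of a matroid are colored, a set is \textbf{rainbow} if its elements have distinct colors, and \textbf{monochromatic} if they all have the same color. If no circuit is rainbow, then every rainbow set is independent, so the number of colors cannot exceed the rank. This note is about the extremal case. We call a coloring of a rank $r$ matroid \textbf{good} if it uses exactly $r$ colors and no circuit is rainbow.

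A good coloring is \textbf{standard} if its classes can be listed as $S_1,\dots,S_r$ so that each $S_i$ is a cut of the restriction of the matroid to $S_1\cup\dots\cup S_i$. In general there are other good colorings, such as the partition of $U_{2,4}$ into two pairs. In a binary matroid there are none, and the main point in proving this is to find one color class that is a cut.

\paragraph{\it Previous work}

Hoffman et al.~\cite{hoffman} settled the case of graphs. B\'erczi and Schwarcz \cite[Theorem~1]{bs} proved the result for all binary matroids. They view a good coloring as a rank-preserving weak map onto a partition matroid, and apply the decomposition theorem of Lucas \cite{lucas74,lucas75} for such maps between binary matroids. McGuinness \cite{mcguinness} recently used their result in his work on short rainbow circuits in regular matroids.

A matrix form of the statement arose earlier in toric topology. Masuda and Panov \cite[Lemma~3.3]{mp}, following Dobrinskaya \cite{dob}, showed that a matrix over an integral domain whose principal minors all equal $1$ becomes triangular after a simultaneous permutation of its rows and columns. Choi, Masuda and Suh \cite[Lemma~5.1]{cms} stated the extension to matrices whose columns are grouped into blocks. Over $GF(2)$, this says that good colorings are standard. A proof along these lines writes all elements in the coordinates of a rainbow basis, finds a chordless cycle in the pattern of non-zero entries, and checks that the corresponding submatrix is singular.

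\paragraph{\it Our results}

We give a new proof of the theorem of B\'erczi and Schwarcz. We prove it in the sharper form that they derive as a corollary, in which the monochromatic set is an entire color class. Loops and parallel elements are allowed.

\begin{restatable}[B\'erczi and Schwarcz]{thm}{thmmain}\label{thm:main}
Let $M$ be a binary matroid of rank $r$ on $n\geq 1$ elements.
\begin{enumerate}
\item In every coloring of $M$ with exactly $r$ colors, some circuit is rainbow or some color class is a cut.
\item In every coloring of $M$ with exactly $n-r$ colors, some cut is rainbow or some color class is a circuit.
\end{enumerate}
\end{restatable}

The idea is to look first for a color class of rank one, and then to contract it. The existence of such a class is known, but in \cite{bs,mcguinness} it is deduced from the theorem. We obtain it directly from the inequality $2r>r$. This count replaces both Lucas' theorem and the analysis of cycles and principal minors, and to our knowledge it is new. The surrounding steps are familiar: contracting one representative and discarding its class is a usual step in proofs of Rado's theorem \cite{rado}, and the proof in \cite{bs} also ends by lifting a cut from a contraction.

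The whole proof is in Section~\ref{sec:proof}. In Section~\ref{sec:cons} we also give a short derivation of the accompanying characterization from \cite{bs}.

\begin{restatable}[B\'erczi and Schwarcz]{thm}{thmchar}\label{thm:char}
A loopless matroid is binary if and only if all of its good colorings are standard.
\end{restatable}

\section{Preliminaries}

\paragraph{\it Matroids}

We write $S$ for the ground set of a matroid $M$ and $r_M$ for its rank function. The restriction of $M$ to $X\subseteq S$ is $M|X$, and the contraction of $X$ is $M/X$. A \textbf{cut}, or cocircuit, is a minimal set that meets every basis. Equivalently, it is a circuit of the dual matroid $M^*$, which has rank $|S|-r_M(S)$.

The matroid is \textbf{binary} if each element $s$ can be assigned a vector $\bar s$ over $GF(2)$ so that independence in $M$ is linear independence. Minors and duals of binary matroids are binary.

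We use three elementary facts about contraction; see \cite{oxley}. If $e$ is not a loop, then a set $X\subseteq S-\{e\}$ is independent in $M/e$ exactly when $X\cup\{e\}$ is independent in $M$. Deleting a loop is the same as contracting it. Every cut of a contraction of $M$ is a cut of $M$.

\paragraph{\it Colorings}

A \textbf{coloring with exactly $r$ colors} is a partition of $S$ into non-empty \textbf{color classes} $S_1,\dots,S_r$. In a good coloring all rainbow sets are independent. In particular, the matroid has no loops, and any two elements of different colors form an independent set.

\section{Rainbow circuit-free colorings}\label{sec:proof}

\subsection{A color class of rank one}

Let $S_1,\dots,S_r$ be a good coloring of a matroid $M$ of rank $r\geq 2$. For an element $e\in S_k$, let
\[
M_e=(M/e)|(S-S_k)
\]
be the matroid obtained by contracting $e$ and deleting the rest of its class.

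\begin{lem}\label{lem:contract}
The matroid $M_e$ has rank $r-1$, and the classes $S_i$ with $i\neq k$ form a good coloring of it.
\end{lem}
\begin{proof}
If $X\subseteq S-S_k$ is rainbow, then so is $X\cup\{e\}$, hence $X$ is independent in $M_e$. There is such a set $X$ of size $r-1$, and $M/e$ has rank $r-1$, so $M_e$ has rank $r-1$ as well.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:point}
In a good coloring of a binary matroid $M$ of rank $r\geq 1$, some color class has rank one.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $r\geq 2$, and suppose that every class $S_i$ contains an independent pair $\{a_i,b_i\}$. As elements of different colors also form independent pairs, the $2r$ vectors $\bar a_1,\bar b_1,\dots,\bar a_r,\bar b_r$ are distinct and non-zero. Since $2r>r$, one of them is not among the $r$ sums
\[
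\bar a_1+\bar b_1,\ \dots,\ \bar a_r+\bar b_r.
\]
Let this vector be $\bar e$, where $e\in\{a_k,b_k\}$. For every $i\neq k$, the vectors $\bar a_i,\bar b_i,\bar e$ are distinct and non-zero and have a non-zero sum, so they are linearly independent over $GF(2)$. Thus $\{a_i,b_i\}$ is independent in $M_e$, and no color class of $M_e$ has rank one. By Lemma~\ref{lem:contract}, this contradicts the induction hypothesis.
\end{proof}

\subsection{A color class that is a cut}

\thmmain*
\begin{proof}
The second statement is the first one applied to $M^*$. For the first, we show by induction on $r\geq 1$ that in a good coloring some class is a cut. If $r=1$, then every element forms a basis, so the only class $S$ is a cut.

Let $r\geq 2$. By Lemma~\ref{lem:point}, some class $S_k$ has rank one. Pick $e\in S_k$. The other elements of $S_k$ are loops of $M/e$, hence $M_e=M/S_k$. By Lemma~\ref{lem:contract} and the induction hypothesis, some color class is a cut of $M/S_k$, and therefore a cut of $M$.
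\end{proof}

\section{Consequences}\label{sec:cons}

We now derive Theorem~\ref{thm:char}. Its `if' direction, which plays no part in the proof above, relies on Tutte's theorem that every non-binary matroid has a $U_{2,4}$-minor \cite{tutte}. The coloring used for it is essentially the one in \cite{bs}, and we verify it by submodularity.

\thmchar*
\begin{proof}
Consider a good coloring of a binary matroid $M$ of rank $r\geq 1$. By Theorem~\ref{thm:main}, some class is a cut; call it $S_r$. The other classes form a good coloring of the binary matroid $M|(S-S_r)$, which has rank $r-1$. Repeating the argument shows that the coloring is standard.

Now let $M$ be a loopless non-binary matroid of rank $r$. Every minor can be obtained by contracting an independent set and deleting a coindependent set \cite[Section~3.3]{oxley}. By Tutte's theorem, there is therefore an independent set $\{x_1,\dots,x_{r-2}\}$ whose contraction has $U_{2,4}$ as a restriction. Let $F_i$ be the closure of $\{x_1,\dots,x_i\}$, so that $F_0=\emptyset$, and put $F=F_{r-2}$. The matroid $M/F$ is loopless, has rank two, and has at least four parallel classes. Split $S-F$ into sets $P$ and $Q$, each a union of at least two of these parallel classes. Then both $F\cup P$ and $F\cup Q$ span $M$.

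Take as color classes $P$, $Q$ and the sets $F_i-F_{i-1}$ for $1\leq i\leq r-2$. A rainbow subset of $F$ is independent in $M$, since each of its elements lies outside the closure of the earlier classes. A rainbow subset of $S-F$ is independent in $M/F$. Hence every rainbow set is independent in $M$, and the coloring is good.

Suppose that it is standard. By symmetry, we may assume that $Q$ precedes $P$ in a standard ordering. Let $X$ be the union of the classes preceding $P$, and let $c(Y)$ denote the number of colors appearing in a set $Y$. Deleting a cut lowers the rank by one, so $r_M(X)=c(X)$. We also have $r_M(F)=c(F)$ and $r_M(X\cap F)\geq c(X\cap F)$. As $X$ and $F$ are unions of color classes and $X\cup F=F\cup Q$, submodularity gives
\[
r=r_M(X\cup F)\leq c(X)+c(F)-c(X\cap F)=c(F\cup Q)=r-1,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs}
K.~B\'erczi and T.~Schwarcz.
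Rainbow and monochromatic circuits and cuts in binary matroids.
arXiv:2012.05037, 2020.

\bibitem{cms}
S.~Choi, M.~Masuda, and D.~Y. Suh.
Quasitoric manifolds over a product of simplices.
\emph{Osaka J. Math.}, 47:109--129, 2010. arXiv:0803.2749.

\bibitem{dob}
N.~E. Dobrinskaya.
Classification problem for quasitoric manifolds over a given simple polytope.
\emph{Funct. Anal. Appl.}, 35:83--89, 2001.

\bibitem{hoffman}
D.~Hoffman, P.~Horn, P.~Johnson, and A.~Owens.
On rainbow-cycle-forbidding edge colorings of finite graphs.
\emph{Graphs Combin.}, 35:1585--1596, 2019.

\bibitem{lucas74}
D.~Lucas.
Properties of rank preserving weak maps.
\emph{Bull. Amer. Math. Soc.}, 80:127--131, 1974.

\bibitem{lucas75}
D.~Lucas.
Weak maps of combinatorial geometries.
\emph{Trans. Amer. Math. Soc.}, 206:247--279, 1975.

\bibitem{mp}
M.~Masuda and T.~Panov.
Semifree circle actions, Bott towers, and quasitoric manifolds.
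\emph{Sb. Math.}, 199:1201--1223, 2008. arXiv:math/0607094.

\bibitem{mcguinness}
S.~McGuinness.
Short rainbow circuits in regular matroids.
arXiv:2601.17624, 2026.

\bibitem{oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{rado}
R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math.}, 13:83--89, 1942.

\bibitem{tutte}
W.~T. Tutte.
A homotopy theorem for matroids, I, II.
\emph{Trans. Amer. Math. Soc.}, 88:144--174, 1958.

\end{thebibliography}

\end{document}
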